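\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\smallbreak\noindent{\bf Proof.~}}{\hfill$\Box$\par\medbreak}
\newcounter{clm}
\renewcommand{\theclm}{\Alph{clm}}
\newenvironment{clm}{\refstepcounter{clm}\par\medskip\noindent{\it Claim~\theclm.~}}{\par\smallskip}
\newenvironment{subproof}{\par\noindent{\sl Proof of Claim~\theclm.~}}{$\,\triangleleft$\par\medskip}
\newcommand{\dec}{\mathit{dec}}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\off}{\mathit{off}}

\title{The exact exponential time complexity\\ of local consistency testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Constraint propagation decides whether strong $k$-consistency can be established on $n$ variables with domain size $d$ in time $\binom nk d^k$, up to a factor polynomial in the input size. We prove that this exponent is optimal among \emph{all} deterministic algorithms, for every $d\ge2$ and every linear level $k=\rho n$ with rational $0<\rho<1$. The lower bound holds for random access machines and uses no complexity assumption.

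When $k$ is part of the input, the optimal base of the exponential is therefore exactly $d+1$. Testing local consistency is thus provably harder than solving the constraint satisfaction problem by exhaustive search. In particular, the resolution width of a CNF formula $F$ with $n$ variables can be computed in time $3^n|F|^{O(1)}$, but not in time $(3-\varepsilon)^n|F|^{O(1)}$. The proof simulates an arbitrary computation in the existential pebble game while using almost all the information that a position of the game can hold.
\end{abstract}

\section{Introduction}

An instance $I$ of the \emph{constraint satisfaction problem} (CSP) consists of $n$ variables, a domain $[d]=\{0,\ldots,d-1\}$, and a list of forbidden partial assignments, called \emph{nogoods}. A solution is a total assignment that contains no nogood. We write $|I|$ for the length of the input. For $d=2$ an instance is a CNF formula. Local consistency methods \cite{Freuder} try to refute an instance by repeating the following inference.
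\begin{quote}
If $p$ assigns fewer than $k$ variables and, for some further variable $x$, every extension of $p$ to $x$ contains a nogood, then make $p$ a nogood.
\end{quote}
We say that \emph{strong $k$-consistency can be established} if the empty nogood is never derived. The case $k=2$ is arc consistency. We study the following problem.
\begin{center}
\fbox{\parbox{.88\columnwidth}{{\sc Consistency}\par\vspace{2mm}
\begin{tabular}{rl}
\textit{Input}: & An instance $I$ and a number $k\le n$.\\
\textit{Question}: & Can strong $k$-consistency be established on $I$?
\end{tabular}}}
\end{center}

Propagation algorithms, such as Cooper's \cite{Cooper}, solve it by working through the $\binom nkd^k$ assignments to $k$ variables. Berkholz and Verbitsky \cite{BV} determined the cost of propagation for $k=2$ and asked whether an algorithm of a different kind could be faster. Berkholz \cite{B14} later showed that, for each fixed $k$, propagation may need $\Omega((nd)^{k-1})$ nested steps. These results concern only algorithms that propagate.

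For unrestricted algorithms, Kolaitis and Panttaja \cite{KP} proved that the problem is EXPTIME-complete. Berkholz \cite{B12} proved that, for fixed $k$, multitape Turing machines cannot solve it in time $O(|I|^{(k-3)/12})$, and he obtained analogous results for resolution width \cite{B12a}. Like the earlier work on games in \cite{AIK}, these arguments reduce from a problem supplied by the time hierarchy theorem, and the overhead of the reduction is lost in the exponent. Recent work has obtained unconditional bounds for Weisfeiler--Leman equivalence in fixed dimension \cite{OpenAIWL,WL}, the latter almost tight on Turing machines, and for pushdown reachability \cite{BM}. Unconditional arguments have also gained importance from the announced refutations of the Exponential Time Hypothesis; see the account in \cite{Ko}.

We remove the loss in the exponent at all linear levels of the consistency hierarchy. Logarithms are binary. For $0<\rho<1$ put
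$$
\gamma=\gamma(d,\rho)=\rho\log\frac d\rho+(1-\rho)\log\frac1{1-\rho},
$$
so that $\binom nkd^k=2^{\gamma n+O(\log n)}$ for $k=\lfloor\rho n\rfloor$. Our main result, Theorem~\ref{thm:lower}, says that for rational $\rho$ and any $\varepsilon>0$, no deterministic random access machine solves {\sc Consistency} at this level in time $2^{(\gamma-\varepsilon)n}|I|^{O(1)}$. It cannot even distinguish failure at level $\rho n$ from success at a slightly higher linear level. Hence no approach improves on the exponent of propagation.

The maximum of $\gamma$ is $\log(d+1)$, attained at $\rho=d/(d+1)$. Since exhaustive search solves the CSP in time $d^n|I|^{O(1)}$, the heuristic is exponentially harder than the problem it approximates. For $d=2$ this happens already at $\rho=1/4$, and computing resolution width has exponential base exactly~$3$.

The theorem has two limitations. It needs $k$ to be linear in $n$, so it does not answer the question of \cite{BV} for arc consistency itself. Also, the hard instances have nogoods of size $\delta n$ and length $2^{\delta n}$, where $\delta>0$ is an arbitrarily small constant. This suffices for bounds of the form stated above, but it does not give them for 3-CNF formulas.

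The proof uses the \emph{existential $k$-pebble game}. To reach the exponent $\gamma$, a position must store almost $\gamma n$ bits of the simulated computation, both in the values of the pebbled variables and in the choice of these variables. This rules out constructions that, like those in \cite{KP,B12,B14}, move pebbles between separate copies of the memory. We rewrite a single memory in place. Checksums prevent Spoiler from forging its content, a code for memories with defects \cite{KT} neutralizes pebbles that he leaves in the way, and a pigeonhole gadget starts the computation. From \cite{KP,B12} we take the principle that Spoiler should make progress only when he uses all his pebbles as intended. Our treatment of random access adapts the simulation of RAMs by cyclic circuits due to Heath, Kolesnikov and Ostrovsky \cite{HKO} and Heath \cite{Heath}.

Section~\ref{sec:prelim} fixes the game and the machine model. Section~\ref{sec:programs} turns a RAM computation into a game on a few registers. Section~\ref{sec:pebbles}, the core of the paper, simulates that game with pebbles. Section~\ref{sec:time} derives the time bounds.

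\section{Preliminaries}\label{sec:prelim}

A \emph{literal} $(x,a)$ assigns the value $a$ to the variable $x$. We regard partial assignments as sets of literals. In the \emph{existential $k$-pebble game} on $I$, a position is a partial assignment to at most $k$ variables, initially empty. In each round Spoiler either lifts a pebble or, if fewer than $k$ are in use, pebbles a new variable, whose value Duplicator then chooses. Spoiler wins when the position contains a nogood, and Duplicator wins infinite plays. Strong $k$-consistency can be established if and only if Duplicator wins \cite{KV}.

An \emph{algorithm} is a deterministic word RAM whose word length is polylogarithmic in its time bound and whose instructions take time polynomial in the word length on a Turing machine. Such machines and the logarithmic-cost RAMs of Cook and Reckhow simulate each other with polylogarithmic overhead, and they simulate Turing machines in the same way. We need the hierarchy theorem only in the following coarse form.

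\begin{theorem}[\cite{CR}]\label{thm:hierarchy}
For every $\alpha<1$ there is a language that is decidable in time $O(2^\nu)$ on inputs of length $\nu$, but not in time $O(2^{\alpha\nu})$.
\end{theorem}

The next lemma is the usual probabilistic construction of dispersers. We apply it to subcubes, as for bit-fixing sources \cite{Chor}, and to memories with defects.

\begin{lemma}\label{lem:onto}
Let $S_1,\ldots,S_t$ be subsets of a finite set $\Omega$, each with more than $D\ln(Dt)$ elements. A map $f:\Omega\to[D]$ with $f(S_i)=[D]$ for all $i$ can be computed in time polynomial in $|\Omega|$, $t$ and $D$.
\end{lemma}

\begin{proof}
For a random $f$, the expected number of pairs $(i,v)$ with $v\notin f(S_i)$ is at most $D\sum_i e^{-|S_i|/D}<1$. Apply the method of conditional expectations.
\end{proof}

\section{Register programs}\label{sec:programs}

A \emph{program with $m$ registers over $[B]$} is an alternating machine \cite{CKS} with a finite set $Q$ of control states. A \emph{branching} state is existential or universal and has a set of successor states. An \emph{exchange} state comes with a register and a table $[B]\to[B]\times Q$, which maps the content of that register to its new content and the next state. Initially the control is in a designated state and all registers hold~$0$.

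Spoiler chooses the successor at existential states and Duplicator at universal ones. A configuration is \emph{accepting} if Spoiler can force the play from it to a universal state without successors. The program \emph{accepts} if its initial configuration is accepting.

\begin{lemma}\label{lem:ram}
There is an absolute constant $c_0$ with the following property. For every language $\mathcal L$ decidable in time $O(2^\nu)$ there is a polynomial $p$ such that, for each fixed $m\ge3$, the following holds. Given a sufficiently long word $x$ of length $\nu$ and a power of two $B$ with $B^{m-2}\ge p(\nu)2^\nu$, one can construct in time $B^{c_0}$ a program with $m$ registers over $[B]$ and at most $B^{c_0}$ states that accepts if and only if $x\in\mathcal L$.
\end{lemma}

\begin{proof}
Let $e=m-2$ and $T=B^e$. Call a quantity \emph{small} if it is polynomial in $\log T$. Small quantities are eventually less than $B$.

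\emph{Normal form.} We represent the computation by strings $Z_0,\ldots,Z_{T-1}$ of small length, where $Z_0$ is known and contains $x$, one bit of $Z_{T-1}$ is the answer, and
$$
Z_{t+1}=F(Z_t,Z_{a_t}).
$$
Here $F$ is a small Boolean circuit, $a_t\le t$ is a field of $Z_t$, and no number occurs more than twice among the $a_t$. To achieve this, store the memory in a binary trie. Each trie node is recorded in the string $Z_t$ of the step that creates it and is addressed by $t$. A memory access reads the nodes on one path and then creates fresh copies of them, so each node is read at most once. Steps that read nothing, including those after the machine has halted, use $a_t=t$. The overhead is polynomial in $\nu$.

\emph{Names.} For $0\le i\le e$, let $p_i(t)$ consist of the first $i$ of the $e$ base-$B$ digits of $a_t$, and let
$$
\rk_i(t)=|\{t'<t: p_i(t')=p_i(t)\}|.
$$
Then $\rk_0(t)=t$ and $\rk_i(t)<2B^{e-i}$, so we can write $\rk_i(t)$ with $e-i+1$ digits. Call $(p_i(t),\rk_i(t))$ the $i$th \emph{main name} of step $t$. Between the $i$th and the next main name insert the names
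$$
\bigl(p_{i+1}(t),\ \lfloor \rk_i(t)/B^j\rfloor,\ \rk_{i+1}(t)\bmod B^j\bigr),\qquad j=0,\ldots,e-i+1 .
$$
Each of these determines $t$. Indeed, if $t'<t$ agree in the first two components, then
$$
0<\rk_{i+1}(t)-\rk_{i+1}(t')\le \rk_i(t)-\rk_i(t')<B^j,
$$
so they differ in the third. Thus every step has a sequence of names, indexed by a constant number of \emph{stages}, and distinct steps have distinct names at each stage. A name has at most $m$ digits. The next name is obtained by inserting a digit of $a_t$, by substituting a digit of $\rk_{i+1}(t)$, or by deleting a leading zero of the rank.

\emph{Facts and rules.} For $i<e$ and $b\in[B]$, define the counter
$$
c_{i,b}(t)=|\{t'<t:p_{i+1}(t')=p_i(t)b\}|.
$$
If $b$ is digit number $i+1$ of $a_t$, then $\rk_{i+1}(t)=c_{i,b}(t)$. Incrementing this one counter gives the level-$i$ counters of the next step with prefix $p_i(t)$. The \emph{attributes} of $t$ are the values of the inputs and gates of $F$ at step $t$, and those of circuits that perform these selections and increments. There are at most $B^2$ attributes. A \emph{fact} says that some step has a given name at a given stage and that a given attribute of this step has a given value. We derive facts as follows.
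\begin{enumerate}
\item The value of a gate follows from the values of its inputs, at the same stage and name.
\item Given the facts at one name that specify the digit leading to the next name, any fact can be transferred between these two names, in either direction.
\item The bits of $Z_0$ are axioms at the first name of step $0$. The bits of $Z_{t+1}$ follow from the outputs of $F$ at the first name of step $t$.
\item Given any fact at a main name $(p_i,\rk_i)$ with $i<e$, its level-$i$ counters are zero if $\rk_i=0$. Otherwise they follow from the incremented counters at $(p_i,\rk_i-1)$.
\item Given any fact at the last name $(a_t,\rk_e(t))$, the second argument of $F$ there follows from the bits of $Z_{a_t}$ at the first name of step $a_t$.
\end{enumerate}
The rules are sound because names are unique. By induction on $t$ they derive all true facts about step $t$: derive $Z_t$, move forward through the names while computing the counters and ranks, obtain $Z_{a_t}$, transfer it back, and evaluate $F$.

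\emph{The program.} It keeps a goal fact, with the name in the registers and the rest in the control. The first goal is that the answer bit of $Z_{T-1}$ is $1$. Spoiler selects a rule for the goal, Duplicator selects a premise as the next goal, and Spoiler wins at an axiom. The name of a premise arises from the name of the goal by changing, inserting or deleting a digit, by a shift, or by a decrement. These operations and the side conditions of the rules require only sweeps over the registers, with a constant number of digits in the control. The program therefore has $B^{O(1)}$ states, with an absolute exponent, and accepts exactly when the first goal is derivable.
\end{proof}

\section{Running a program on pebbles}\label{sec:pebbles}

\begin{theorem}\label{thm:sim}
Let $d\ge2$, let $\rho\in(0,1)$ be rational, and let $0<\delta<\min(1,\gamma)$. There are positive integers $m,r,N$, with $\rho N$ an integer and $(m-2)r\ge(1-\delta)N$, such that the following holds for all sufficiently large $u$. Put
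$$
n=Nu,\qquad k=\rho n,\qquad B=2^{\lfloor(\gamma-\delta)ru\rfloor}.
$$
Then $B^{c_0}\le2^{\delta n}$, and any program $\Pi$ with $m$ registers over $[B]$ and at most $B^{c_0}$ states can be transformed in time $2^{\delta n}$ into an instance $I$ with $n$ variables, domain $[d]$ and nogoods of size at most $\delta n$, such that:
\begin{enumerate}
\item if $\Pi$ accepts, Spoiler wins on $I$ with $k$ pebbles;
\item otherwise, Duplicator wins on $I$ with $k+\lfloor u/2\rfloor$ pebbles.
\end{enumerate}
\end{theorem}

The proof occupies this section. Almost all variables belong to $m$ \emph{regions}, one for each register. A comparatively small controller is held in a sliding window of \emph{blocks} of variables. When Spoiler pebbles the next block, Duplicator must either continue the computation or name something that he should be holding but is not. If she can name nothing, then nearly all his pebbles are accounted for.

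Constants in $O(\cdot)$ depend only on $d$ and $\rho$. The notation $o(u)$ refers to $u\to\infty$ with all other parameters fixed.

\subsection{Parameters and codes}

We choose $r\ge30$ large, with $\rho r/d$ an integer, and then $m$ large. Let $\ell=c_1(r+m\lceil\log r\rceil)$, where the integer $c_1\ge1$ depends only on $d$ and is specified below. Put $J=2\ell$ and $C=10(5\ell+3)$. Choose $b=O(\ell)$ such that
$$
\rho(r+b+C)\le b,\qquad \rho b\ge10(J+1)+1,
$$
and such that $K=\rho N$ is an integer, where $N=mr+b+C$. Thus $k=Ku$. Finally, let $K_0=K-10(J+1)-1$. These choices give
\begin{equation}\label{eq:room}
K<mr+b,\qquad K_0\ge m\rho r,\qquad K_0-(j-1)\rho r<(m-j)r+b\quad(1\le j\le m).
\end{equation}

There are $mr+b$ \emph{cells} of $u$ variables each. Each of the $m$ regions is a union of $r$ cells and has $R=ru$ variables. The other $b$ cells are \emph{spare}. The remaining $Cu$ variables form $5\ell+3$ blocks of $10u$ variables each. The \emph{hole} of a fully assigned cell is the sum of its values modulo $K$. Any $K$ free variables of a cell suffice to steer it into any hole.

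A \emph{pattern} assigns $\kappa=\rho R$ variables of a region and uses each value exactly $\kappa/d$ times. For a pattern $P$, let $P^a$ be the set of variables with value $a$. We use two codes, the same in every region.

\emph{Checksums.} Greedily color the subsets of a region so that distinct sets of equal color differ in more than $30u$ elements. This takes at most $\sum_{i\le30u}\binom Ri$ colors, so a color $\chi(S)$ has $O(u\log r)$ bits. We have
\begin{equation}\label{eq:dist}
S\ne S',\quad |S|=|S'|,\quad \chi(S)=\chi(S')\quad\Longrightarrow\quad|S\setminus S'|>15u .
\end{equation}
The \emph{checksums} of $P$ are the colors $\chi(P^a)$, $a\in[d]$.

\emph{Decoding.} The number of patterns that avoid a given set of $6u$ variables is
$$
\binom{R-6u}{\kappa}\frac{\kappa!}{((\kappa/d)!)^d}=2^{(\gamma-\varepsilon_r)R-o(u)},
$$
where $\varepsilon_r\to0$ as $r\to\infty$. For large $r$, Lemma~\ref{lem:onto} gives a map $\dec$ from patterns to $[B]$ such that \emph{every $s\in[B]$ equals $\dec(P)$ for some $P$ avoiding any prescribed set of at most $6u$ variables}.

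\subsection{The editor}

We describe an automaton, the \emph{editor}, that executes $\Pi$ by changing one literal at a time. A \emph{situation} records the control state of $\Pi$, the progress of the procedure below, and the status of each region. A region is \emph{raw}, or \emph{sealed} with $d$ recorded checksums, or \emph{open}. At most one region is open. For that region the situation records a set $E$ of literals and a pending value $s\in[B]$. If no region is open, $E=\emptyset$.

Branching states of $\Pi$ are executed directly. An exchange on register $j$ is executed by the following steps.
\begin{description}
\item[Read.] Spoiler names a pattern $P$ with the checksums recorded for region $j$. The region becomes open with $E=P$. The exchange table, applied to $\dec(P)$, gives $s$ and the next control state.
\item[Erase.] The literals of $E$ are removed, one per step.
\item[Choose.] Duplicator names a pattern $P'$ with $\dec(P')=s$.
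\item[Write.] The literals of $P'$ are added to $E$, one per step. The literal just added is \emph{forced} in the resulting situation.
\item[Seal.] The checksums of $P'$ are recorded and the region becomes sealed.
\end{description}
Initially all regions are raw. Before $\Pi$ starts, each region $j=1,\ldots,m$ in turn is declared open with $E=\emptyset$ and $s=0$, and goes through Choose, Write and Seal.

A \emph{content} of a situation consists of $E$ and, for each sealed region, a pattern with the recorded checksums. All contents of a situation have the same number $\sigma$ of literals. A content \emph{represents} the configuration of $\Pi$ with the recorded control state in which a sealed register holds $\dec$ of its pattern, an open one holds $s$, and a raw one holds~$0$.

Pebbles not needed for the content will be kept on cells. A \emph{state} of the editor is a situation together with a set $H$ of $K_0-\lceil\sigma/u\rceil$ holes; this number is nonnegative by \eqref{eq:room}. The initial state $q_0$ has $H=[K_0]$. Duplicator's steps, namely Choose and the universal steps of $\Pi$, preserve $\sigma$ and keep $H$. All other steps, including deterministic ones, belong to Spoiler. In them he also selects the new set $H$, subject only to its size. In place of any such step he may \emph{idle}, changing only $H$.

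We replace each choice of Spoiler by a binary tree of auxiliary states, which inherit the situation and $H$ from the root. Now every state has two \emph{options}, each a set of successors. Spoiler picks an option and Duplicator picks a member. At his states the options are singletons, and at hers both options are the set of all successors.

A state can be described by $O(R+mu\log r)+O(K)$ bits. Hence, for suitable $c_1$ and large $u$, it has a \emph{code} of $\ell$ \emph{symbols} of $\lfloor u/4\rfloor$ bits each.

A cell is \emph{eligible} in a state if it is spare or lies in a raw region. A state has three kinds of \emph{requirements}, each with a name and a set of \emph{witnesses}:
\begin{itemize}
\item a hole $h\in H$, witnessed by a total assignment that puts an eligible cell in hole $h$;
\item a literal $(x,a)\in E$, witnessed by itself;
\item a pair $(j,a)$ with region $j$ sealed, witnessed by assigning $a$ to a set of $\kappa/d$ variables of that region whose color is the checksum recorded for $a$.
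\end{itemize}

\subsection{The instance}

There are $J$ \emph{start blocks}. The other blocks are arranged in three \emph{banks} of $\ell$ places. Each place has one block, except that the first place of each bank has two, one for each option.

A \emph{record} is a finite sequence of blocks labeled with symbols, formed as follows. First come the start blocks in order, each labeled with a special symbol $*$. Then come the codes of states $q_1,q_2,\ldots$, written into the banks in cyclic order. The state $q_{i+1}$ must belong to the option of $q_i$ indicated by the block used for its first symbol. Every prefix of a record is also a record.

The \emph{window} of a record consists of its last $J$ entries, or of all entries if there are fewer. It is \emph{full} in the first case and \emph{short} in the second. A block \emph{follows} a window if it is at the next place. A full window $w$ determines the last completely written state $q(w)$, which is $q_0$ if there is none. It also determines the symbols that can legally be written next. The requirements and the forced literal of $w$ are those of $q(w)$. The short window of length $i$, where $0\le i<J$, requires the holes in $[K-10(i+1)]$, with all cells eligible.

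We next give each total assignment of a block a \emph{value}. If its sum is even, the value is $\off$. Otherwise the value is a symbol or a requirement name; for start blocks it is $*$ or the name of a hole. The \emph{threshold} of a start block is $\lfloor u/J\rfloor$, and that of any other block is $u$. By Lemma~\ref{lem:onto}, we can arrange that every value is attainable whenever the number of free variables is at least the threshold. Indeed, $\theta$ free variables give at least $2^{\theta-1}$ completions with odd sum, and there are at most $(d+1)^{10u}$ subcubes. The number of values is $2^{\lfloor u/4\rfloor}+o(2^{u/4})$ for a bank block and constant for a start block. Note that \emph{one} free variable suffices to attain $\off$.

In the following list, $w$ stands for any total assignment to the blocks of a window $w$ that gives them its symbols, and $X$ is any block following $w$. The nogoods of $I$ are all assignments of these forms:
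\begin{description}
\item[(N1)] two cells in the same hole;
\item[(N2)] $w$, with a value of $X$ that is neither a legal next symbol nor the name of a requirement of $w$;
\item[(N3)] $w$, with $X$ naming a requirement of $w$, and a witness for that requirement;
\item[(N4)] $w$, with a literal that contradicts the forced literal of $w$.
\end{description}
Every nogood has size $O(\ell u)$. The codes, the windows and the list of nogoods can be computed in time $2^{O(\ell u)}$. Since $\ell/(mr)=O(1/m+(\log r)/r)$, sufficiently large $r$ and $m$ give all the numerical assertions of Theorem~\ref{thm:sim}.

\subsection{Spoiler's strategy}

Suppose that $\Pi$ accepts. We assume that Duplicator avoids losing whenever she can. If Spoiler holds a window and a witness for each of its requirements, and then pebbles a following block, (N2) and (N3) make her write a legal symbol.

Spoiler first pebbles $K$ cells. By (N1), they fill all holes. For $i=0,\ldots,J-1$, he keeps only the cells required by the short window of length $i$ and pebbles the next start block. This takes exactly $k$ pebbles. He then keeps only the cells in the holes of $[K_0]$.

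From now on he holds a full window $w$, a content of $q(w)$, an eligible cell in every hole of $H$, and possibly one extra cell. With the next block, this uses at most
$$
10Ju+K_0u+u+10u=k
$$
pebbles. After each block he lifts the oldest block of the window. When a code is complete, he lifts the pebbles that are no longer needed and pebbles the forced literal, which Duplicator must grant by (N4).

In Read he names the pattern he holds. When $H$ must grow, he first pebbles an extra spare cell and includes its hole, which is new by (N1), in the next $H$. In the same way he can use an idle step to replace one of his cells by any other eligible cell. Before opening a raw region $j$, he uses such steps to move his cells out of it, into later regions or spare cells. The last inequality in \eqref{eq:room} provides enough room for this. With $j=m$ it also shows that enough spare cells exist after initialization.

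The content he holds therefore follows a play of $\Pi$, in which he uses his winning strategy. Eventually a universal state without successors is reached. There is no legal next symbol, and Duplicator loses on the next block.

\subsection{Duplicator's strategy}

Suppose that $\Pi$ does not accept, and give Spoiler $k+\lfloor u/2\rfloor$ pebbles. We first describe Duplicator's strategy. We then verify, by induction along the play, that it can be carried out and wins.

\paragraph{Commitments.}
Give cells the threshold $K+4$. A cell or block is \emph{heavy} if the number of its unpebbled variables is below its threshold. At the move that makes it heavy, Duplicator may \emph{commit} it: she fixes a total assignment extending its pebbles and answers accordingly. A commitment ends when the cell or block ceases to be heavy. A window is \emph{active} if all its blocks are committed to its symbols. The empty window is always active.

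She commits every cell that becomes heavy. She commits a block that becomes heavy exactly when it follows an active window. She also abandons the commitment of a block as soon as it is not fully pebbled and follows no active window. In an uncommitted block she answers arbitrarily, except that she uses the last free variable to make the value $\off$.

A move that commits a block $X$ to a symbol is an \emph{advance}. It extends an active window $w$ to a window $w'$. Claim~\ref{cl:clean} will show that, at an advance,
\begin{equation}\label{eq:clean}
\text{no block other than $X$ and those of $w$ is heavy.}
\end{equation}
Until the next advance, the only active windows are therefore $w$, $w'$ and short windows, and no inactive window becomes active. In particular, a block follows at most one active window, and every heavy block that follows an active window is committed.

\paragraph{Promises and intact windows.}
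A literal on a cell variable is \emph{promised} if it is pebbled, belongs to a committed cell, is forced by an active window, or is \emph{pinned} as described below. Duplicator always answers in accordance with her promises. There are at most two forced and two pinned literals. Thus only $o(u)$ promised literals are unpebbled, and every uncommitted cell has at least $K$ unpromised variables.

For each active full window $v$ she keeps a content $D_v$ of $q(v)$. The window consisting of the start blocks has empty content. At an advance, $D_{w'}$ is obtained from $D_w$ by performing the editor step whose code has just been completed, if any. In a Read step this replaces the pattern of the region by the one Spoiler named.

A full window $v$ is \emph{intact} if, at all times since the last advance, it has been active, all literals of $D_v$ have been promised, and every hole of its set $H$ has contained a committed eligible cell.

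\paragraph{Freezing.}
At most one region at a time is \emph{frozen}. A hole is \emph{occupied} if it contains a committed cell or a cell of the frozen region. To freeze a region, Duplicator fixes a total assignment of it that respects her promises and puts its uncommitted cells in distinct holes that are neither occupied nor \emph{guarded} (see below). While the region is frozen, she answers and commits according to this assignment. Frozen values do not count as promises. Any other cell that becomes heavy is committed to a hole that is neither occupied nor guarded.

\paragraph{Guards.}
Suppose that an active full window $v$ ceases to be intact, or is not intact when created. Duplicator selects one reason and \emph{guards} a requirement of $v$ for as long as $v$ is active.
\begin{itemize}
\item If a hole $h\in H$ contains no committed eligible cell, she guards $h$.
\item If a literal $(x,a)\in D_v$ is not promised, she pins $x$ to a value other than $a$, using its promised value if it has one. If $(x,a)\in E$, she guards this literal.
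\item If that literal lies instead in a sealed region $j$, she guards $(j,a)$. Besides pinning $x$, she freezes region $j$. She gives all its unpromised variables values other than $a$, except for at most $K$ variables per cell used to adjust the holes. The region stays frozen while a window guarding it is active.
\end{itemize}
If both full windows lose a literal that lies in a region sealed for one of them, she uses that literal for both.

\paragraph{Blocks.}
When a block $X$ following an active window $w$ becomes heavy, she proceeds as follows.
\begin{enumerate}
\item If $w$ is full and not intact, she commits $X$ to the name of its guarded requirement.
\item If $w$ is short and a required hole is unoccupied, she commits $X$ to the name of that hole. She guards the hole while $X$ remains committed.
\item Otherwise she advances.
\end{enumerate}
In an advance from a short window she writes $*$. From a full window, she continues the code she selected for it. If $X$ begins a new code, she first selects a successor in the option indicated by $X$. In a universal step of $\Pi$ she selects one that keeps the represented configuration nonaccepting.

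In a Choose step she makes a \emph{plan}. She marks the promised variables of the open region and $K$ unpromised variables in each of its uncommitted cells. She selects $P'$ with $\dec(P')=s$ that avoids the marked variables, and freezes the region with an assignment extending $P'$. The windows created from this advance on, until the Seal step is completed, \emph{own} the plan. The region stays frozen as long as an intact window owns the plan.

\medskip
This completes the strategy. We now verify it.

\begin{clm}\label{cl:holes}
If $\beta$ blocks are heavy, then at most $K-9\beta$ cells are heavy. The holes needed for commitments and for freezing are always available.
\end{clm}
\begin{subproof}
A heavy block carries more than $9u$ pebbles and a heavy cell carries $u-o(u)$. There are at most $(K+\frac12)u$ pebbles, which gives the first assertion.

There is at most one guarded hole for each committed start block and one for each active full window, so at most $2\beta$ in all. A region is frozen only while a full window is active, and then its $r$ cells satisfy $r\le J\le\beta$. The $9\beta$ holes left over by the heavy cells cover both needs.
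\end{subproof}

\begin{clm}\label{cl:slack}
If $v$ is intact, at most $14.5u+o(u)$ pebbles lie outside the blocks of $v$, the variables of $D_v$, and the eligible cells in the holes of $H$.
\end{clm}
\begin{subproof}
These three sets of variables are disjoint. The last two carry at least $\sigma+u|H|-o(u)\ge(K_0-1)u-o(u)$ pebbles.

A committed block that is not fully pebbled must follow an active window. Among the bank blocks of $v$, this is possible only for the block of the last advance, which lacks fewer than $u$ pebbles. The start blocks together also lack fewer than $u$. So the blocks of $v$ carry at least $10Ju-2u$ pebbles. The total is at least $(K-14)u-o(u)$.
\end{subproof}

\begin{clm}\label{cl:clean}
Every advance satisfies \eqref{eq:clean}. In a Choose step, at most $6u$ variables are marked.
\end{clm}
\begin{subproof}
If $w$ is full, it is intact. The block $X$ carries more than $9u$ of the pebbles counted in Claim~\ref{cl:slack}, leaving at most $5.5u+o(u)$. This is too few for another heavy block. It also bounds the number of pebbles in an open region with $E=\emptyset$, so at most $5.5u+o(u)\le6u$ variables are marked.

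Now let $w$ be short, of length $i$. We first show that no region is frozen. If $i>0$, the first start block is committed to $*$. Then every active full window has state $q_0$, for which there is neither content nor a plan. If $i=0$ and a region were frozen, a full window would be active. By Claim~\ref{cl:holes}, at most $K-9J+r<K-10$ holes would be occupied, and Duplicator would not advance.

Hence all $K-10(i+1)$ required holes contain committed cells. Together with the $i+1$ heavy start blocks, they carry at least $(K-1)u-o(u)$ pebbles. Again there are too few left for another heavy block.
\end{subproof}

\begin{clm}\label{cl:safe}
The content of every intact window represents a nonaccepting configuration of $\Pi$.
\end{clm}
\begin{subproof}
This holds initially. It is preserved by existential steps, by Duplicator's choices in universal steps, and by all steps that do not change the represented configuration. A Read step preserves it if Spoiler names the pattern $P$ in $D_w$.

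Suppose that he names another pattern $\widetilde P$ with the same checksums. By \eqref{eq:dist}, $|\widetilde P^a\setminus P^a|>15u$ for some $a$. When the code is completed, $w$ is intact. By Claim~\ref{cl:slack}, fewer than $15u$ variables of the region outside $P^a$ are promised the value $a$. So some literal of $\widetilde P$ is not promised, and $w'$ is not intact.
\end{subproof}

In particular, Duplicator always has a legal symbol when she advances.

\begin{clm}\label{cl:guards}
Her promises and frozen assignments never conflict. The position never contains a witness for a requirement while she guards it.
\end{clm}
\begin{subproof}
If two windows are intact, their contents differ in at most one literal. That literal is being erased or written in an open region. Consequently, a lost literal of a region sealed for one intact window is lost by every intact window. After a region is frozen for a guard, no window is intact. Any plan ends at that moment, and no second region is frozen before the next advance.

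Consider the region of a plan. There the contents of two intact windows can differ only by the literal forced by the newer one, which is promised while that window is active. Thus losing a literal in this region also leaves no window intact, and the plan ends before the variable is pinned. A new forced literal is created only by an advance from an intact owner of the plan. It belongs to $P'$, so it agrees with all promises. Pins, commitments and frozen assignments respect the existing promises by construction. This proves the first assertion.

A guarded literal is contradicted by its pin. A guarded hole receives no new cell. For a short window it was unoccupied. For a full window it contained no committed eligible cell, and the cells of a frozen region are ineligible, since that region is open or sealed. So a guarded hole has no witness.

Finally, suppose that she guards $(j,a)$ after losing $(x,a)$ from a pattern $P$. Just before the loss, Claim~\ref{cl:slack} applied. Hence the variables with value $a$ in the frozen assignment lie in $(P^a\setminus\{x\})\cup Z$, where $|Z|\le14.5u+o(u)<15u$. A witness would be a set of the same size and color as $P^a$ that omits $x$. By \eqref{eq:dist}, it would have more than $15u$ elements outside $P^a$, which is impossible.
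\end{subproof}

It remains to check the nogoods. Fully pebbled cells are committed to distinct holes, so (N1) never occurs. If the position spells a window, all its blocks are committed, because a fully pebbled uncommitted block is $\off$. The window is therefore active. A fully pebbled block following it is committed to a legal symbol or to a guarded requirement. This excludes (N2), and Claim~\ref{cl:guards} excludes (N3). Forced literals of active windows are promised, which excludes (N4). Duplicator wins, and Theorem~\ref{thm:sim} is proved.

\section{Time complexity of local consistency}\label{sec:time}

\subsection{An upper bound}

We include the standard propagation algorithm in a form that uses only positions of size exactly $k$. This matters when $\rho>d/(d+1)$.

\begin{theorem}\label{thm:upper}
For fixed $d$, {\sc Consistency} can be solved in time $\binom nkd^k\,|I|^{O(1)}$.
\end{theorem}

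\begin{proof}
Mark all assignments to $k$ variables that contain a nogood. Then repeatedly mark an assignment $p$ if there are a variable $y$ of $p$ and a variable $x$ outside $p$ such that all $d$ assignments obtained by replacing $y$ with $x$ are marked. This is a system of at most $n^2\binom nkd^k$ Horn rules, whose closure can be computed within the stated time.

Spoiler wins from every marked assignment, so he wins the game if all are marked. Otherwise Duplicator keeps the position inside an unmarked assignment $p$. If Spoiler pebbles a variable $x$ outside $p$, some variable $y$ of $p$ is unpebbled, and some replacement of $y$ with $x$ is unmarked. She answers according to it.
\end{proof}

\subsection{Lower bounds}

\begin{theorem}\label{thm:lower}
Let $d\ge2$, let $\rho\in(0,1)$ be rational, and let $\varepsilon,c,\delta>0$. There is an $\eta>0$ such that no deterministic algorithm with running time
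$$
O\bigl(2^{(\gamma(d,\rho)-\varepsilon)n}\,|I|^c\bigr)
$$
distinguishes the following two cases, for instances with $n$ variables and domain $[d]$:
\begin{enumerate}
\item strong $\lfloor\rho n\rfloor$-consistency cannot be established;
\item strong $\lfloor(\rho+\eta)n\rfloor$-consistency can be established.
\end{enumerate}
This holds even for instances of length at most $2^{\delta n}$ whose nogoods have size at most $\delta n$.
\end{theorem}

\begin{proof}
We may assume that $\varepsilon<\gamma$. Decrease $\delta$ so that $\delta<\min(1,\gamma)$ and
$$
\alpha_0:=\frac{\gamma-\varepsilon+(c+1)\delta}{(1-\delta)(\gamma-\delta)}<1.
$$
Take $m,r,N$ from Theorem~\ref{thm:sim} and let $\eta=1/(2N)$. Fix $\alpha\in(\alpha_0,1)$, and let $\mathcal L$ be the corresponding language from Theorem~\ref{thm:hierarchy}.

Suppose that the algorithm exists. Given a sufficiently long word $x$ of length $\nu$, choose the least $u$ for which $B^{m-2}\ge p(\nu)2^\nu$, where $p$ comes from Lemma~\ref{lem:ram}. Since
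$$
(m-2)\log B\ge(1-\delta)(\gamma-\delta)n-m,
$$
we have $n\le(1+o(1))\nu/((1-\delta)(\gamma-\delta))$. Lemma~\ref{lem:ram} and Theorem~\ref{thm:sim} produce, in time $O(2^{\delta n})$, an instance that is in the first case if $x\in\mathcal L$ and in the second case otherwise. Running the algorithm on it decides $\mathcal L$ in total time
$$
O\bigl(2^{(\gamma-\varepsilon+(c+1)\delta)n}\bigr)\le 2^{(\alpha_0+o(1))\nu}=O(2^{\alpha\nu}),
$$
a contradiction.
\end{proof}

Together with Theorem~\ref{thm:upper}, this determines the exponent at every rational linear level. Taking $\rho=d/(d+1)$ and using $\binom nkd^k\le(d+1)^n$, we obtain the complexity of the general problem.

\begin{corollary}
For every $d\ge2$, {\sc Consistency} over the domain $[d]$ is solvable in time $(d+1)^n|I|^{O(1)}$. For no $\varepsilon\in(0,1)$ is it solvable deterministically in time $(d+1-\varepsilon)^n|I|^{O(1)}$.
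\end{corollary}

\subsection{Resolution width}

The \emph{width} of a resolution refutation is the largest number of literals in any of its clauses. The \emph{resolution width} of an unsatisfiable CNF formula is the minimum width of a refutation. Atserias and Dalmau \cite{AD} proved that a formula whose clauses have at most $w$ literals has a refutation of width at most $w$ if and only if Spoiler wins on it with $w+1$ pebbles.

\begin{corollary}
The resolution width of an unsatisfiable CNF formula $F$ with $n$ variables can be computed in time $3^n|F|^{O(1)}$. For all $\varepsilon\in(0,1)$ and $c>0$ there is an $\eta>0$ such that no deterministic algorithm approximates it within a factor of $1+\eta$ in time $O((3-\varepsilon)^n|F|^c)$.
\end{corollary}

\begin{proof}
For the upper bound, consider each $w<n$, discard the clauses with more than $w$ literals, and apply Theorem~\ref{thm:upper}. If no such $w$ suffices, the width is $n$.

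For the lower bound, use the instances from the proof of Theorem~\ref{thm:lower} with $d=2$, $\rho=2/3$ and $\delta<1/2$. They are unsatisfiable, because by \eqref{eq:room} there are more cells than holes. Their width is less than $k$ in the first case and at least $k+\lfloor u/2\rfloor$ in the second. Since $k=Ku$ with $K$ constant, a sufficiently good constant-factor approximation distinguishes the cases.
\end{proof}

\section{Conclusion and further questions}

At every rational linear level, constraint propagation attains the optimal exponent among all deterministic algorithms for testing local consistency. The bound concerns the test and not satisfiability: our hard instances are all unsatisfiable by the pigeonhole principle.

The main remaining question is whether the same exponent holds for instances of polynomial length. Our nogoods mention a whole window, and the pigeonhole gadget uses a constant number of large cells. Both would have to be made local. For 3-CNF formulas, where auxiliary variables are more costly, we do not know what base to expect.

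Finally, the hierarchy theorem we use is deterministic. The reduction shows that a randomized algorithm with a smaller exponent would speed up every deterministic $2^\nu$-time computation to randomized time $2^{\alpha\nu}$, for some fixed $\alpha<1$. We cannot exclude this unconditionally.

\end{document}
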